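\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{float}

\newtheorem{defi}{Definition}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{titlepage}

\begin{center}
{\Large\bf Bipartite graphs with four eigenvalues and more than four valencies from orbit matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Van Dam, Koolen and Xia asked whether a connected bipartite graph with four distinct eigenvalues can have more than four distinct valencies. We show that it can. From orbit matrices of symmetric designs we construct such a graph on 92 vertices with five valencies, and two such graphs on 642 vertices with six valencies. We also prove a converse of the construction, which shows that its parameters are governed by the Fibonacci numbers. Finally, we prove that the graph on 51 vertices with three eigenvalues and four valencies, whose existence was left open by the same authors, does not exist.
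\end{abstract}

\bigskip

{\bf AMS classification numbers:} 05C50, 05B05, 05B20, 05E30.

\end{titlepage}

\section{Introduction}

Standard facts on graph spectra and symmetric designs are used without comment; they can be found in \cite{bh} and \cite{bjl}. Eigenvalues of a graph are those of its adjacency matrix. We write $I$, $J$ and $\one$ for an identity matrix, an all-one matrix and an all-one vector.

Connected regular graphs with three eigenvalues are strongly regular, and connected regular bipartite graphs with four eigenvalues are incidence graphs of symmetric designs. In both cases one may drop regularity and ask how many valencies can occur. De Caen asked whether a connected graph with three eigenvalues has at most three valencies (see \cite{dkx,gy}). Van Dam, Koolen and Xia \cite{dkx} proved that the number of valencies is unbounded for connected non-bipartite graphs with four eigenvalues, and for connected bipartite graphs with five eigenvalues. For the remaining bipartite case they posed the following counterpart of de Caen's question \cite[Section 2]{dkx}.

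\medskip
\noindent{\bf Problem.} {\it Is there a connected bipartite graph with four distinct eigenvalues and more than four distinct valencies?}
\medskip

The connected bipartite graphs with four eigenvalues are the incidence graphs of the uniform multiplicative designs, introduced by Ryser \cite{ryser} and studied by van Dam and Spence \cite{ds}. Ryser's construction of non-normal designs gives an infinite family with four valencies. No example with more valencies was known in \cite{dkx}, and we are not aware of any found since. Recent work on non-regular graphs with three eigenvalues can be found in \cite{gy,gy2}.

In this paper we answer the Problem in the affirmative, by constructing graphs with five and with six valencies. We then characterize the graphs that our construction can produce. In the last section we exclude the parameter set proposed in \cite{dkx} as a candidate for a counterexample to de Caen's question.

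Our approach resembles that of Crnkovi\'c, Rukavina and \v Svob \cite{crs}. They construct strongly regular graphs as unions of orbits of a group, and obtain further ones by writing $1$ and $0$ in place of the two off-diagonal values of a suitable orbit matrix. We build symmetric designs as unions of orbits, in such a way that a sum of columns of the orbit matrix takes only two values. Writing $1$ and $0$ for these values tells us which blocks to keep and which to complement. One new point and one new block then complete the structure. Complementation is a classical way to obtain designs with unequal block sizes (see \cite{woodall}), and a point lying on all blocks but one occurs in the multiplicative cones of Bridges and Mena \cite{bm}. Here the new point and the new block play different roles, so that the two colour classes receive different valencies.

\bigskip

None of the proofs relies on a computer.

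\section{Graphs from orbit matrices of designs} \label{sec-constr}

For a square $(0,1)$-matrix $N$, let $\Gamma(N)$ be the bipartite graph whose colour classes are the rows and the columns of $N$, with adjacency given by the entries $1$. The following lemma is known (see \cite{ds}). We include its short proof.

\begin{lem} \label{basic}
Let $N$ be a $(0,1)$-matrix of order $n\ge 2$ such that
\begin{equation} \label{mult}
NN^T=m^2I+\alpha\alpha^T
\end{equation}
for a real number $m>0$ and a vector $\alpha$ with positive entries. Then $\Gamma(N)$ is connected, and its eigenvalues are $\pm\theta$, each once, and $\pm m$, each $n-1$ times, where $\theta^2=m^2+\alpha^T\alpha$.

Conversely, every connected bipartite graph with four distinct eigenvalues is of this form, and then also $N^TN=m^2I+\beta\beta^T$ for a vector $\beta$ with positive entries.
\end{lem}
{\bf Proof} \enspace By (\ref{mult}), any two rows have a common neighbour. Also $N$ is nonsingular, so no column is isolated. Hence $\Gamma(N)$ is connected. Its eigenvalues are the singular values of $N$, taken with both signs.

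Conversely, the spectrum of a bipartite graph is symmetric about $0$. Four distinct eigenvalues therefore have the form $\pm\theta,\pm m$ with $\theta>m>0$, and the incidence matrix $N$ between the colour classes is square. By the Perron--Frobenius theorem, $\theta$ is simple and has a positive eigenvector. Thus $NN^T-m^2I$ and $N^TN-m^2I$ are positive semidefinite of rank one, and each has a positive eigenvector for its nonzero eigenvalue.
$\quad\Box$

\begin{tm} \label{construction}
Let $\mathcal D$ be a symmetric $(v,k,\lambda)$ design with point set $\mathcal P$, such that $k-\lambda=m^2$ and $v=5m^2$, where $m>0$. Put
$$a=\sqrt{\lambda+1},\qquad b=\frac{m^2+1}{a}.$$
Let $Q\subseteq\mathcal P$ have size $m^2+c^2$, where $c>0$. Suppose that the blocks of $\mathcal D$ are divided into two classes $\mathcal K$ and $\mathcal C$, so that
$$|Q\cap B|=ac\ \text{ for } B\in\mathcal K,\qquad |Q\setminus B|=bc\ \text{ for } B\in\mathcal C .$$
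Let $N$ be the matrix whose rows are the characteristic vectors of the following $v+1$ subsets of $\mathcal P\cup\{\infty\}$:
$$B\cup\{\infty\}\ \ (B\in\mathcal K),\qquad (\mathcal P\setminus B)\cup\{\infty\}\ \ (B\in\mathcal C),\qquad Q.$$
Then {\rm (\ref{mult})} holds, with $\alpha$ equal to $a$, $b$ and $c$, respectively, on these three kinds of rows. In particular, $\Gamma(N)$ is a connected bipartite graph with four distinct eigenvalues.
\end{tm}
{\bf Proof} \enspace The complements of two distinct blocks meet in $\lambda'=v-2k+\lambda=3m^2-\lambda$ points. Substituting $v=5m^2$ and $k=\lambda+m^2$ in $\lambda(v-1)=k(k-1)$ gives $\lambda\lambda'=m^4-m^2$. Therefore
$$(\lambda+1)(\lambda'+1)=(m^2+1)^2,$$
that is, $b^2=\lambda'+1$.

A set of the first kind has size $k+1=m^2+a^2$, and two such sets meet in $\lambda+1=a^2$ points. A set of the second kind has size $v-k+1=m^2+b^2$, and two such sets meet in $\lambda'+1=b^2$ points. A set of the first kind meets a set of the second kind in $k-\lambda+1=ab$ points. The entries of $NN^T$ involving $Q$ are $ac$, $bc$ and $m^2+c^2$ by assumption. This proves (\ref{mult}), and Lemma \ref{basic} applies.
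$\quad\Box$

\medskip

We find suitable sets $Q$ among the unions of orbits of an automorphism group.

\begin{defi}
Let $G$ be an automorphism group of a symmetric design, with point orbits $P_1,\ldots,P_t$ and block orbits $\mathcal B_1,\ldots,\mathcal B_t$, all of length $w$. The orbit matrix is the matrix $M=[m_{ij}]$, where $m_{ij}$ is the number of points of $P_j$ on a block from $\mathcal B_i$.
\end{defi}

Since the orbits have equal lengths, $m_{ij}$ is also the number of blocks from $\mathcal B_i$ through a point of $P_j$.

\begin{kor} \label{orbit}
Let $\mathcal D$, $m$, $a$ and $b$ be as in Theorem {\rm\ref{construction}}, and let $\mathcal D$ have an orbit matrix $M=yJ+\delta I$ with $\delta\ne0$ and $t$ orbits of length $w$. Suppose that an integer $s$, $0<s<t$, and a number $c>0$ satisfy
\begin{equation} \label{cond}
sw=m^2+c^2,\qquad \{sy,\ sy+\delta\}=\{ac,\ sw-bc\}.
\end{equation}
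In the sum of the first $s$ columns of $M$, write $1$ for the value $ac$ and $0$ for the other value, and call the resulting vector $(e_1,\ldots,e_t)^T$. Then Theorem {\rm\ref{construction}} applies to $Q=P_1\cup\cdots\cup P_s$, with $\mathcal K$ the union of the orbits $\mathcal B_i$ having $e_i=1$.

In the resulting graph the rows have valencies $m^2+a^2$, $m^2+b^2$ and $m^2+c^2$, the point $\infty$ has valency $5m^2$, and a point of $P_j$ has valency
\begin{equation} \label{val}
\sum_{e_i=1}m_{ij}+\sum_{e_i=0}(w-m_{ij})+
\begin{cases}1,& j\le s,\\ 0,& j>s.\end{cases}
\end{equation}
\end{kor}
{\bf Proof} \enspace A block from $\mathcal B_i$ meets $Q$ in $m_{i1}+\cdots+m_{is}$ points. This number is $sy+\delta$ for $i\le s$, and $sy$ for $i>s$. So (\ref{cond}) gives the hypotheses of Theorem \ref{construction}. The three terms of (\ref{val}) count the sets of the three kinds through a point of $P_j$.
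$\quad\Box$

\subsection{A graph from a $(45,12,3)$ design}

The following design is due to Wallis \cite{wallis} and McFarland \cite{mcf}. Let $\ell_1,\ldots,\ell_4$ be pairwise independent linear forms on $\F_3^2$, indexed by the nonzero elements of $\Z_5$. The points and the blocks of $\mathcal D_1$ are two copies of $\Z_5\times\F_3^2$. The point $(i,p)$ lies on the block $(j,q)$ if
$$i\ne j\quad\text{and}\quad \ell_{i-j}(p-q)=0 .$$

Every block has 12 points. Two blocks $(j,q)$ and $(j',q')$ with $j\ne j'$ have one common point for each of the three indices $i\ne j,j'$. If $j=j'$ and $q\ne q'$, then exactly one of the four forms vanishes at $q-q'$, and the blocks again have three common points. Hence $\mathcal D_1$ is a symmetric $(45,12,3)$ design, with $m=3$, $a=2$ and $b=5$.

The group $\F_3^2$ acts on $\mathcal D_1$ by translating $p$ and $q$. It has five point orbits and five block orbits, all of length 9, and the orbit matrix is $3J-3I$.

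\begin{tm} \label{five}
There is a connected bipartite graph $\Gamma_1$ on $92$ vertices whose distinct eigenvalues are $\pm24$ and $\pm3$, and whose distinct valencies are $13$, $18$, $25$, $34$ and $45$.
\end{tm}
{\bf Proof} \enspace Apply Corollary \ref{orbit} to $\mathcal D_1$ with $s=2$ and $c=3$. We have $sw=18=m^2+c^2$, $sy=6=ac$ and $sy+\delta=3=18-bc$. Thus the 18 blocks in the first two orbits are complemented, and the other 27 are kept. The rows have valencies 13, 34 and 18, and $\infty$ has valency 45. By (\ref{val}), a point of $Q$ has valency $9+15+1=25$, and every other point of $\mathcal D_1$ has valency $6+12=18$. Finally,
$$\theta^2=9+27\cdot4+18\cdot25+9=24^2 . \quad\Box$$

\subsection{Graphs from a $(320,88,24)$ design}

Symmetric $(320,88,24)$ designs belong to the family of Davis and Jedwab \cite{dj}. We need one with a particular orbit matrix. We therefore give an explicit description, modelled on their building sets, and verify it.

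Let $\ell_0,\ldots,\ell_4$ be pairwise independent linear forms on $\F_4^2$, indexed by $\Z_5$. The points and the blocks of $\mathcal D_2$ are two copies of $\Z_5\times\F_4\times\F_4^2$. The point $(i,x,p)$ lies on the block $(j,z,q)$ in the following two cases:
\begin{itemize}
\item $i\ne j$ and $\ell_{i-j}(p-q)=xz$;
\item $i=j$ and exactly one of the equalities $x=z$, $\ell_0(p)=\ell_0(q)$ holds.
\end{itemize}
The group $\F_4^2$ acts on $\mathcal D_2$ by translating $p$ and $q$. It has 20 point orbits and 20 block orbits of length 16, both indexed by $\Z_5\times\F_4$.

\begin{lem} \label{d2}
$\mathcal D_2$ is a symmetric $(320,88,24)$ design with orbit matrix $M=4J+8I$.
\end{lem}
{\bf Proof} \enspace Identify each point orbit with the affine plane $\F_4^2$. The block $(j,z,q)$ meets the orbit $(i,x)$ in a union of parallel lines, on each of which $\ell_{i-j}$ is constant. There are three such lines if $(i,x)=(j,z)$, and there is one otherwise. So $M=4J+8I$, and every block has 88 points.

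Consider two distinct blocks $(j,z,q)$ and $(j',z',q')$. If $j\ne j'$, then in every point orbit they consist of lines from two different parallel classes. The number of common points is therefore $1/16$ times an off-diagonal entry of $MM^T=384J+64I$, which is 24.

Now let $j=j'$. The points $(j,x,p)$ of the first block are those for which $(x,\ell_0(p))$ is a neighbour of $(z,\ell_0(q))$ in the $4\times4$ lattice graph. This graph is strongly regular with parameters $(16,6,2,2)$. Hence the two blocks have 24 common points with first coordinate $j$ if $(z,\ell_0(q))=(z',\ell_0(q'))$, and 8 otherwise.

For $i\ne j$, the two blocks have four common points in the orbit $(i,x)$ if
\begin{equation} \label{meet}
\ell_{i-j}(q'-q)=x(z-z'),
\end{equation}
and none otherwise. If $z\ne z'$, then (\ref{meet}) has one solution $x$ for each of the four indices $i\neq j$, and the total is $8+16=24$. If $z=z'$, then $q\ne q'$, and exactly one of the five forms vanishes at $q'-q$. If this form is $\ell_0$, the total is $24+0$. Otherwise (\ref{meet}) holds for one index $i$ and all four $x$, and the total is $8+16$.

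Thus there are 320 blocks of size 88 on 320 points, and any two of them meet in 24 points.
$\quad\Box$

\medskip

For $\mathcal D_2$ we have $m=8$, $a=5$ and $b=13$.

\begin{tm} \label{six}
There are connected bipartite graphs $\Gamma_2$ and $\Gamma_3$ on $642$ vertices, each having four distinct eigenvalues and six distinct valencies. Their eigenvalues and valencies are listed in Table {\rm\ref{tb:graphs}}.
\end{tm}
{\bf Proof} \enspace We apply Corollary \ref{orbit} to $\mathcal D_2$, with $w=16$, $y=4$ and $\delta=8$.

For $\Gamma_2$ take $s=5$ and $c=4$. Then $sw=80=m^2+c^2$, $sy=20=ac$ and $sy+\delta=28=80-bc$. The 80 blocks in the first five orbits are complemented. By (\ref{val}), a point of $Q$ has valency $60+52+1=113$, and every other point of $\mathcal D_2$ has valency $68+60=128$. Further,
$$\theta^2=64+240\cdot25+80\cdot169+16=140^2 .$$

For $\Gamma_3$ take $s=13$ and $c=12$. Then $sw=208=m^2+c^2$, $sy+\delta=60=ac$ and $sy=52=208-bc$. The 112 blocks in the last seven orbits are complemented. A point of $Q$ has valency $60+84+1=145$, and every other point of $\mathcal D_2$ has valency $52+76=128$. Further,
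$$\theta^2=64+208\cdot25+112\cdot169+144=156^2 .$$

In both graphs the rows have valencies $89$, $233$ and $sw$, and $\infty$ has valency 320.
$\quad\Box$

\begin{table}[H]
\begin{center} \begin{footnotesize}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Graph & Design & Vertices & Eigenvalues & Valencies of rows & Valencies of columns\\
\hline\hline
$\Gamma_1$ & $\mathcal D_1$ & 92 & $\pm24,\ \pm3$ & $13^{(27)},18^{(1)},34^{(18)}$ & $18^{(27)},25^{(18)},45^{(1)}$\\
$\Gamma_2$ & $\mathcal D_2$ & 642 & $\pm140,\ \pm8$ & $80^{(1)},89^{(240)},233^{(80)}$ & $113^{(80)},128^{(240)},320^{(1)}$\\
$\Gamma_3$ & $\mathcal D_2$ & 642 & $\pm156,\ \pm8$ & $89^{(208)},208^{(1)},233^{(112)}$ & $128^{(112)},145^{(208)},320^{(1)}$\\
\hline\hline
\end{tabular} \end{footnotesize}
\caption{\footnotesize Bipartite graphs with four eigenvalues; exponents give the numbers of vertices}\label{tb:graphs}
\end{center}
\end{table}

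\begin{rem}
Each of the three graphs answers the Problem. In terms of designs, they give non-normal uniform multiplicative designs with three block sizes and three replication numbers. In $\Gamma_2$ and $\Gamma_3$ no block size equals a replication number.
\end{rem}

\section{Graphs with a vertex of almost full valency} \label{sec-converse}

In the graphs of Theorem \ref{construction}, the vertex $\infty$ is adjacent to every vertex of the other colour class except $Q$. We now show that this property almost determines the construction, and in particular forces the condition $v=5m^2$. The Fibonacci numbers are indexed so that $F_1=F_2=1$.

\begin{tm} \label{converse}
Let $\Gamma$ be a connected bipartite graph with four distinct eigenvalues $\pm\theta,\pm m$, where $\theta>m>0$, and with colour classes of size $n\ge3$. Suppose that a vertex $z$ is adjacent to all vertices of the other class except one vertex $u$, and that $u$ has valency less than $n-1$.
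\begin{enumerate}
\item[{\rm(i)}] The number $m$ is an integer, and $n=5m^2+1$. The neighbours of $u$ have valencies of the form $m^2+(m\pm1)^2$. All other vertices in the class of $z$, apart from $z$, have valency $2m^2$.
\item[{\rm(ii)}] Suppose that $m>1$ and that all neighbours of $u$ have the same valency $m^2+(m+\varepsilon)^2$, where $\varepsilon=\pm1$. Then $\Gamma$ arises from Theorem {\rm\ref{construction}}, and for some $j\ge2$ we have
$$m=F_{2j},\qquad a=F_{2j-1},\qquad b=F_{2j+1},\qquad c\in\{a+\varepsilon,\ b-\varepsilon\}.$$
If $j\ge3$, then $\Gamma$ has exactly six distinct valencies.
\end{enumerate}
\end{tm}
{\bf Proof} \enspace Write $\Gamma=\Gamma(N)$, with $u$ a row and $z$ a column, and let $\alpha$ and $\beta$ be as in Lemma \ref{basic}.

(i) The products $\beta_i\beta_l$ with $i\ne l$ are positive integers. Since $n\ge3$, each $\beta_i^2$ is a quotient of products of such integers, and so is rational. Then $m^2$ is rational, and being an algebraic integer it is an integer. Hence the numbers $\beta_i^2$ are integers as well.

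For a column $i\ne z$ put $\tau_i=N_{ui}$. Counting the common neighbours of $i$ and $z$ gives $\beta_i\beta_z=m^2+\beta_i^2-\tau_i$, that is,
$$(\beta_z-2\beta_i)^2=d+4\tau_i,\qquad\text{where } d=\beta_z^2-4m^2 .$$
The valency of $u$ lies between $1$ and $n-2$, so $\tau$ takes both values $0$ and $1$. Thus $d$ is a nonnegative integer. Moreover, $d(d+4)=(d+2)^2-4$ is the square of an integer $(\beta_z-2\beta_i)(\beta_z-2\beta_l)$. This forces $d=0$.

So $\beta_z=2m$. Further, $\beta_i=m$ if $\tau_i=0$, and $\beta_i=m\pm1$ if $\tau_i=1$. One of the numbers $m(m\pm1)$ is an integer, and hence so is $m$. The valency of column $i$ is $m^2+\beta_i^2$, and in particular $n-1=m^2+\beta_z^2=5m^2$.

(ii) Now $\beta_i=m+\varepsilon\tau_i$ for $i\ne z$. Let $N_0$ be the matrix of order $v=5m^2$ obtained from $N$ by deleting row $u$ and column $z$. Its column sums are given by
\begin{equation} \label{colsum}
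N_0^T\one=2m^2\one+2\varepsilon m\tau .
\end{equation}
Distinct columns $i$ and $l$ of $N_0$ have inner product $\beta_i\beta_l-\tau_i\tau_l=m^2+\varepsilon m(\tau_i+\tau_l)$. It follows that the $(\pm1)$-matrix $S=2N_0-J$ satisfies
$$S^TS=4m^2I+m^2J .$$
The matrix $SS^T$ has the same eigenvalues. So $SS^T-4m^2I$ is positive semidefinite of rank one, with constant diagonal $m^2$, and therefore equals $m^2\sigma\sigma^T$ for a $(\pm1)$-vector $\sigma$. The matrix $S_1={\rm diag}(\sigma)S$ then satisfies
$$S_1S_1^T=S_1^TS_1=4m^2I+m^2J .$$
Hence $S_1$ commutes with $J$, and has constant row and column sums. Any two of its rows differ in $2m^2$ positions. Thus $D=\frac12(S_1+J)$ is the block--point incidence matrix of a symmetric $(v,k,\lambda)$ design with $k-\lambda=m^2$. Changing the sign of $\sigma$ if necessary, we may assume that $k\le v/2$.

Let $\mathcal K$ and $\mathcal C$ be the sets of blocks on which $\sigma$ equals $1$ and $-1$, respectively. The rows of $N_0$ are the blocks of $\mathcal K$ and the complements of the blocks of $\mathcal C$. Both classes are nonempty, because the column sums (\ref{colsum}) are not constant. Define $a$ and $b$ as in Theorem \ref{construction}, and recall from its proof that $b^2=3m^2-\lambda+1$. The diagonal of (\ref{mult}) shows that $\alpha$ equals $a$ on $\mathcal K$ and $b$ on $\mathcal C$. Let $c=\alpha_u$, and let $Q$ be the set of neighbours of $u$. Then row $u$ of (\ref{mult}) gives exactly the hypotheses of Theorem \ref{construction}, and $\Gamma$ is the graph constructed there, with $z=\infty$.

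We have $a\le b$, $a^2+b^2=3m^2+2$ and $ab=m^2+1$. So $b=a+m$ and $a^2+am=m^2+1$. Since $a^2$ is an integer, $a$ is rational, and hence an integer. Further,
$$(2a+m)^2-5m^2=4 .$$
The positive solutions of $x^2-5y^2=4$ are given by $\frac12(x+y\sqrt5)=\bigl(\frac12(1+\sqrt5)\bigr)^{2j}$, $j\geq 1$, that is, $y=F_{2j}$ and $x=F_{2j-1}+F_{2j+1}$. This gives the stated values of $m$, $a$ and $b$, and $j\ge2$ because $m>1$.

To determine $c$, let $\chi$ be the characteristic vector of $\mathcal K$, and write $\equiv$ for equality up to a multiple of $\one$. The intersection numbers of $Q$ give $D\tau\equiv h\chi$, where
$$h=ac-(m^2+c^2-bc)=1-(c-a)(c-b).$$
Also $N_0^T\one\equiv2D^T\chi$, so $D^T\chi\equiv\varepsilon m\tau$ by (\ref{colsum}). Therefore
$$m^2\chi\equiv DD^T\chi\equiv\varepsilon mh\chi ,$$
and $h=\varepsilon m$ because $\chi$ is not constant. The two roots of $(c-a)(c-b)=1-\varepsilon m$ are $c=a+\varepsilon$ and $c=b-\varepsilon$.

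The valencies of $\Gamma$ are the numbers $m^2+x^2$ with $x\in\{a,b,c,m,m+\varepsilon,2m\}$. For $j\ge3$ each of the differences $m-a$, $b-m$ and $2m-b$ is at least 3, so these six values are distinct.
$\quad\Box$

\begin{rem}
The graph $\Gamma_1$ has $j=2$, and the graphs $\Gamma_2$ and $\Gamma_3$ have $j=3$. The next case would require a symmetric $(2205,609,168)$ design, and we do not know whether one exists. The case excluded from Theorem {\rm\ref{converse}}, in which $u$ also has valency $n-1$, contains the bipartite doubles of the cones from {\rm\cite{bm}}.
\end{rem}

\begin{rem}
Theorem {\rm\ref{construction}} cannot produce more than six valencies. We have not decided whether there are infinitely many connected bipartite graphs with four eigenvalues and more than four valencies, nor whether the number of valencies of such graphs is bounded.
\end{rem}

\section{A parameter set with three eigenvalues}

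In connection with de Caen's question, van Dam, Koolen and Xia \cite{dkx} gave a parameter set for a graph on 51 vertices with three eigenvalues and four valencies. It is the smallest one found in computations that they describe as unverified. They determined the quotient matrix of the valency partition, which plays the part of an orbit matrix, and left the existence of the graph as a problem. We rederive this matrix in the first step of the following proof.

\begin{tm} \label{51}
There is no connected graph with spectrum $\{30^{(1)},3^{(20)},(-3)^{(30)}\}$ and valencies $13^{(15)}$, $18^{(5)}$, $34^{(30)}$ and $45^{(1)}$.
\end{tm}
{\bf Proof} \enspace Suppose that $A$ is the adjacency matrix of such a graph. Then $A^2=9I+\alpha\alpha^T$ and $A\alpha=30\alpha$, where $\alpha$ is positive and the vertex $x$ has valency $9+\alpha_x^2$. Let $V_i$ be the set of vertices with $\alpha_x=i$. The sets $V_2,V_3,V_5,V_6$ have sizes $15,5,30,1$, and $\one^T\alpha=201$.

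{\it Step 1: the quotient matrix.} The sums of $1$, $\alpha_y$ and $\alpha_y^2$ over the neighbours $y$ of $x$ are the $x$-entries of $A\one$, $A\alpha$ and $A^2\one-9A\one$, namely
$$\alpha_x^2+9,\qquad 30\alpha_x,\qquad 201\alpha_x-9\alpha_x^2-72 .$$
The function $(\alpha_y-3)(\alpha_y-5)$ equals $3$ on $V_2\cup V_6$, and $0$ elsewhere. Summing it over the neighbours of $x$ shows that $x$ has $(\alpha_x-3)(2\alpha_x-7)$ neighbours in $V_2\cup V_6$. In particular, the vertex of $V_6$ is adjacent to all of $V_2$. The first two sums now give the remaining numbers of neighbours, first for the vertex of $V_6$ and then for the others. The partition $V_2,V_3,V_5,V_6$ is therefore equitable, with quotient matrix
$$\begin{bmatrix}2&0&10&1\\0&0&18&0\\5&3&25&1\\15&0&30&0\end{bmatrix}.$$

Denote the blocks of $A$ on $V_2\times V_2$, $V_2\times V_5$, $V_3\times V_5$ and $V_5\times V_5$ by $E$, $P$, $R$ and $J-B$. Then $E$ is the adjacency matrix of a 2-regular graph, and $C=B-I$ is that of a 4-regular graph on 30 vertices. The equation $A^2=9I+\alpha\alpha^T$ gives
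\begin{gather*}
PP^T=9I+3J-E^2,\qquad RR^T=9I+9J,\qquad PR^T=6J,\\
PB=EP+J,\qquad RB=3J,\qquad P^TP+R^TR+B^2=9I+4J .
\end{gather*}

{\it Step 2: the spectrum of $C$.} Put $U=P^T(\one^\perp)$ and $W=R^T(\one^\perp)$. The eigenvalues of $E$ lie in $[-2,2]$, so the first three equations show that $U$ and $W$ are orthogonal subspaces of dimensions 14 and 4. Both are orthogonal to $\one$.

For $x\perp\one$ we have $BP^Tx=P^TEx$. Hence the eigenvalues of $B$ on $U$ lie in $[-2,2]$ and have sum $-2$. On $W$ we have $B=0$, and $B\one=5\cdot\one$. The orthogonal complement of $\langle\one\rangle+U+W$ has dimension 11 and is annihilated by $P$, $R$ and $J$, so $B^2=9I$ there. Since $B$ has trace 30, its eigenvalues on this complement are $3$, ten times, and $-3$, once.

Thus $C$ has the eigenvalues $4^{(1)}$, $2^{(10)}$, $(-4)^{(1)}$, the eigenvalue $-1$ on $W$, and 14 eigenvalues in $[-3,1]$ on $U$. Its graph is therefore connected and bipartite. By the symmetry of the spectrum, the eigenvalues on $U$ are $(-2)^{(10)}$ and $1^{(4)}$. In particular, $W$ is the whole eigenspace of $C$ for $-1$.

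{\it Step 3: a contradiction.} Let $L$ be the $15\times15$ incidence matrix between the colour classes of the graph of $C$. Then $LL^T$ has eigenvalues $16^{(1)}$, $4^{(10)}$ and $1^{(4)}$. So the integral symmetric matrix
$$X=4I+J-LL^T$$
satisfies $X^2=3X$, and its diagonal entries equal 1. The squares of the entries in a row of $X$ thus add up to 3, and $X$ has a zero entry.

The orthogonal projection onto the eigenspace of $LL^T$ for the eigenvalue 1 is $\frac13X-\frac1{15}J$. Hence the orthogonal projection $\Pi$ onto $W$ has the block $\frac16X-\frac1{30}J$ on the first colour class. On the other hand, $R^TR$ has eigenvalue 9 on $W$, eigenvalue 54 on $\one$, and rank 5. So $R^TR=9\Pi+\frac95J$. The block of $R^TR$ on the first colour class is therefore
$$\tfrac32(X+J).$$
This matrix has an entry $\frac32$, which is impossible because $R$ is integral.
$\quad\Box$

\begin{rem}
Theorem {\rm\ref{51}} excludes one parameter set only. De Caen's question on graphs with three eigenvalues remains open.
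\end{rem}

\begin{thebibliography}{99}

\bibitem{bjl} T. Beth, D. Jungnickel, H. Lenz, Design Theory, 2nd ed., Cambridge University Press, Cambridge, 1999.

\bibitem{bm} W. G. Bridges, R. A. Mena, Multiplicative cones --- a family of three eigenvalue graphs, Aequationes Math. 22 (1981), 208--214.

\bibitem{bh} A. E. Brouwer, W. H. Haemers, Spectra of Graphs, Springer, New York, 2012.

\bibitem{crs} D. Crnkovi\'c, S. Rukavina, A. \v Svob, Strongly regular graphs from orthogonal groups $O^+(6,2)$ and $O^-(6,2)$, arXiv preprint, September 2016.

\bibitem{dkx} E. R. van Dam, J. H. Koolen, Z. Xia, Graphs with many valencies and few eigenvalues, Electron. J. Linear Algebra 28 (2015), 12--24.

\bibitem{ds} E. R. van Dam, E. Spence, Combinatorial designs with two singular values I. Uniform multiplicative designs, J. Combin. Theory Ser. A 107 (2004), 127--142.

\bibitem{dj} J. A. Davis, J. Jedwab, A unifying construction for difference sets, J. Combin. Theory Ser. A 80 (1997), 13--78.

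\bibitem{gy} G. Greaves, J. Yip, The coherent rank of a graph with three eigenvalues, arXiv:2406.17395.

\bibitem{gy2} G. Greaves, J. Yip, Graphs with three eigenvalues from group divisible designs, arXiv:2610.21724.

\bibitem{mcf} R. L. McFarland, A family of difference sets in non-cyclic groups, J. Combin. Theory Ser. A 15 (1973), 1--10.

\bibitem{ryser} H. J. Ryser, Symmetric designs and related configurations, J. Combin. Theory Ser. A 12 (1972), 98--111.

\bibitem{wallis} W. D. Wallis, Construction of strongly regular graphs using affine designs, Bull. Austral. Math. Soc. 4 (1971), 41--49.

\bibitem{woodall} D. R. Woodall, Square $\lambda$-linked designs, Proc. London Math. Soc. (3) 20 (1970), 669--687.

\end{thebibliography}

\end{document}
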